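\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\title{Sakai's Theorem at Zeros and Conical Singularities of the Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
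Sakai's regularity theorem describes the boundary of a quadrature domain, or of a Coulomb droplet, wherever the weight is analytic and positive. We extend it to points at which the weight vanishes or is infinite. Our theorem covers every weight of the form $|w|^{2(a-1)}b(w)$ with $a>0$ real and $b$ analytic and positive, every nondegenerate zero of a nonnegative analytic weight, and zeros of higher order for almost every positive definite leading term. Holes, cusps and double points cannot accumulate at such a point. The boundary near it consists of finitely many analytic arcs, each with a complete asymptotic expansion. For the first class of weights the corner angles are integer multiples of $\pi/a$, as Graven and Makarov observed in examples. It follows that the corresponding weighted quadrature domains and droplets have finite topology.
\end{abstract}

\section{Introduction}\label{sec:Intro}

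In this article we determine the shape of a weighted quadrature domain near a boundary point at which the weight degenerates. The same result applies to droplets in logarithmic potential theory and to the planar obstacle problem with a degenerate right-hand side.

Much of the theory of quadrature domains rests on Sakai's theorem \cite{Sakai91}, by which their boundaries are analytic apart from finitely many cusps and double points. It remains true for positive analytic weights \cite{Sakai93,HS}, and it is a basic tool in the study of Hele-Shaw flow and random normal matrices \cite{HM,LM}. For smooth data it fails, and the free boundary can have infinitely many components \cite{Schaeffer}. Many natural weights, however, have zeros or poles. Graven and Makarov \cite{GM} studied the power-weighted quadrature domains (PQDs), whose weight is $|w|^{2(a-1)}$. In their examples the boundary meets the origin in corners whose angles are multiples of $\pi/a$, and they suggested that corners are a general feature of singular weights.

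The simplest example is a sector. If $\Omega=\{0<\arg w<n\pi/a\}$ with $n<2a$ a positive integer, then
\begin{equation}\label{eqn:Sector}
f(w)=\frac{|w|^{2a}-w^{2a}}{aw}
\end{equation}
satisfies $\dbar f=|w|^{2(a-1)}$ in $\Omega$ and vanishes on both edges. Several such sectors can be placed side by side. The main difficulty is to show that, in a perturbation of this picture, the common edge of two sectors cannot carry an infinite string of holes shrinking to the vertex.

The rest of Section \ref{sec:Intro} states the results and discusses earlier work. In Section \ref{sec:Cone} we show that the domain has a tangent cone, and we reduce the problem to the exclusion of such strings of holes. Section \ref{sec:Linear} treats the linearized problem. In Section \ref{sec:Expansion} we use it to show that the holes in an infinite string are thinner than every power of their distance to the vertex. Section \ref{sec:Quasi} shows that this is impossible. The proofs of the main results are completed in Section \ref{sec:Proofs}.\\

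{\it General notation:} $\D_r$ is the disk of radius $r$ about $0$, $dA=\frac{dxdy}{\pi}$, and $\dbar=\partial/\partial\overline{w}$. The letter $C$ denotes constants which may change from line to line, and $X\lesssim Y$ means $X\le CY$. We write $g^*(z)=\overline{g(\overline z)}$ and call a holomorphic function {\it real} if $g^*=g$. Thus $g=g^{\rm re}+ig^{\rm im}$, where $g^{\rm re}=(g+g^*)/2$ and $g^{\rm im}=(g-g^*)/2i$ are real.

\subsection{Local Quadrature Domains}

\begin{definition}[Local quadrature domain]\label{def:Local}
Let $\Omega\subset\D_r$ be open and $K=\D_r\setminus\Omega$. We call $\Omega$ a {\it local quadrature domain} at $0$ for the weight $\rho$ if
\begin{enumerate}
\item there is a continuous function $f$ on $\D_r\setminus\{0\}$ which satisfies $\dbar f=\rho\1_\Omega$ there in the sense of distributions, vanishes on $K\setminus\{0\}$, and has $wf(w)$ bounded;
\item every neighborhood of every point of $K$ meets $K$ in a set of positive area.
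\end{enumerate}
\end{definition}

Weighted quadrature domains and complements of droplets have these properties at each boundary point (\S\ref{subsec:Global}). The second condition only forbids the deletion of null sets from $\Omega$. We do not assume that $\Omega$ is connected, that its boundary is rectifiable, or that $f$ is the gradient of a nonnegative function.

\begin{definition}[Elliptic and conical points]
The weight $\rho$ has an {\it elliptic point} at $0$ if near $0$
\[
\rho(w)=|w|^{2(a-1)}b(w),\qquad b(w)=\sum_{j+l\ge k}b_{jl}w^j\overline w^l,
\]
where $a>0$, $b$ is real analytic, and its homogeneous part $b_k$ of degree $k$ is positive on $\C\setminus\{0\}$. We put $\lambda=2a+k$. The point is {\it conical} if $k=0$.
\end{definition}

To an elliptic point we attach the curve
\begin{equation}\label{eqn:Curve}
c(t)=e^{i\lambda t}\sum_{j+l=k}\frac{b_{jl}}{l+a}e^{i(l-j)t},\qquad c'(t)=2ie^{i\lambda t}b_k(e^{-it})\neq0,\qquad t\in\R.
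\end{equation}
We call the point {\it clean} if any two branches of this curve which meet either cross transversally or coincide. Precisely, we require that if $c(\alpha)=c(\beta)$ and $c'(\alpha)/c'(\beta)\in\R$, then $c(\alpha+t)=c(\beta+t)$ for all $t$. This condition involves only the leading term of the weight.

\begin{lemma}\label{lemma:Clean}
The following elliptic points are clean:
\begin{enumerate}
\item every conical point;
\item every nondegenerate zero of a nonnegative analytic weight ($a=1$, $k=2$);
\item for each fixed $a$ and $k$, every point with $b_k$ outside a set of Lebesgue measure zero.
\end{enumerate}
\end{lemma}

\subsection{Boundary Regularity}

\begin{theorem}\label{thm:Main}
Let $\rho$ have a clean elliptic point at $0$, and let $\Omega$ be a local quadrature domain with $0\in\partial\Omega$. Then there are $r_0>0$, $n\ge1$, and real analytic functions
\[
\alpha_1<\beta_1<\alpha_2<\dots<\alpha_n<\beta_n<\alpha_1+2\pi\qquad\text{on }(0,r_0)
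\]
such that
\[
\Omega\cap\D_{r_0}=\bigcup_{j=1}^n\left\{re^{i\theta}:0<r<r_0,\ \alpha_j(r)<\theta<\beta_j(r)\right\}.
\]
As $r\to0$, each of these functions has an asymptotic expansion $\theta_0+\sum_\mu r^\mu p_\mu(\ln r)$ to all orders. Here the $p_\mu$ are polynomials, and the exponents $\mu$ are positive and have no finite accumulation point. The limits satisfy
\begin{equation}\label{eqn:Angles}
\alpha_j(0)<\beta_j(0),\qquad\int_{\alpha_j(0)}^{\beta_j(0)}b_k(e^{i\theta})e^{-i\lambda\theta}d\theta=0.
\end{equation}
\end{theorem}

For $k=0$ the integral is elementary, and we obtain the corner law.

\begin{corollary}\label{cor:Corners}
At a conical point on its boundary, a local quadrature domain consists of finitely many corners, each with angle a positive integer multiple of $\pi/a$. If $a<\frac12$, the point cannot lie on the boundary.
\end{corollary}

By \eqref{eqn:Sector}, every multiple of $\pi/a$ smaller than $2\pi$ occurs. For $a=1$ the corollary leaves one angle $\pi$, one angle $2\pi$, or two angles $\pi$, in agreement with Sakai's list.

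\begin{theorem}\label{thm:Global}
Let $\Omega$ be a bounded $\rho$-weighted quadrature domain, a PQD with compact boundary, or the complement of a droplet of a potential $Q$ with $\rho=\frac14\Delta Q$. Suppose that every point of $\partial\Omega$ is a clean elliptic point of $\rho$. Then $\partial\Omega$ is a finite union of points and analytic arcs, and both $\Omega$ and its complement have finitely many components.
\end{theorem}

Points at which $\rho$ is analytic and positive are conical with $a=1$, so the hypothesis concerns only the degenerate points. It holds for PQDs with any real $a>0$, and for every analytic conformal metric with conical singularities. It holds for every analytic subharmonic $Q$ whose Laplacian has nondegenerate zeros. It also holds for every potential
\[
Q=|g_1|^2+\dots+|g_m|^2-2\Re H
\]
with $g_j$ and $H$ holomorphic near the droplet and $g_1$ nowhere locally constant, because all zeros of $\sum|g_j'|^2$ are conical.

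\subsection{Earlier Work and the Method}

For PQDs with integer $a$, finiteness of the singular set is obtained in \cite[\S3]{GM} from the algebraicity of the boundary. Away from the origin, that paper uses the extension of Sakai's theorem due to Vardakis and Volberg \cite{VV}. Graven \cite{Graven} treats the weight $|w|^{-2}$ when the origin is not on the boundary. For an obstacle problem with degenerate forcing, Liu \cite{Liu} proves convergence to blow-ups at a power rate. Such convergence does not by itself rule out holes between adjacent sectors. Results in the spirit of Sakai's for other problems have recently been proved by Ferreri, Spolaor and Velichkov \cite{FSV} for the two-phase Bernoulli problem, and by De Lellis, De Philippis and Figalli \cite{DDF} for minimal graphs, where a degenerate forcing term also appears. The uniqueness question which is central to \cite{GM} was answered negatively by Lazebnik and Lundberg \cite{LL}.

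Sakai's argument needs a local Schwarz function, which is obtained by solving the coincidence equation for $\overline w$. At a degenerate point the implicit function theorem does not apply. We instead solve the equation separately along each edge of the tangent cone. As in Sakai's work, this gives a holomorphic discriminant whose zeros are the ends of the holes. It is defined only in a sector, so its zeros could accumulate at the vertex.

To exclude this we follow the plan of Ilyashenko's proof that limit cycles do not accumulate on a hyperbolic polycycle \cite[\S24]{IY}: an asymptotic expansion, followed by a Phragm\'en--Lindel\"of argument on the Riemann surface of the logarithm. The new difficulty is that both steps must be carried out in the presence of infinitely many holes, which obstruct analytic continuation. We control them by a signed area. Its use is borrowed from the exponential decay estimates for holomorphic strips \cite{RS}, and it plays the role of Weiss's monotonicity formula \cite{Weiss}. Expansions to all orders at singular points of the nondegenerate obstacle problem were obtained by Franceschini and Zato\'n \cite{FZ}.

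We do not treat all analytic weights. Elliptic points at which the curve \eqref{eqn:Curve} has an isolated self-tangency are left open, as are zeros whose leading term is not definite.

\section{The Tangent Cone}\label{sec:Cone}

In Sections \ref{sec:Cone}--\ref{sec:Quasi} we assume the hypotheses of Theorem \ref{thm:Main}. We use the coordinate $\zeta=s+it$ given by $w=e^{-\zeta}$, and we keep the names $\Omega$ and $K$ for the lifted sets. Both contain points with arbitrarily large $s$. All statements refer to sufficiently large $s$, and $s,t$ also denote the real and imaginary parts of the variable $z$ introduced below.

Put $\omega=e^{2\pi i\lambda}$ and
\[
\Phi(w)=\frac{|w|^{2a}}{w}\sum_{j,l}\frac{b_{jl}}{l+a}w^j\overline w^l,\qquad
c(r,t)=e^{i\lambda t}\sum_{j,l}\frac{b_{jl}}{l+a}r^{j+l-k}e^{i(l-j)t}.
\]
Then $\dbar\Phi=\rho$. The function $c(r,t)$ is holomorphic for small $|r|$ and $|\Im t|$, and $c(0,t)=c(t)$. We study the normalized Schwarz function
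\[
v(\zeta)=e^{\lambda\zeta}\,w\,(\Phi(w)-f(w)).
\]
It is continuous, holomorphic on $\Omega$, and $O(e^{\lambda s})$. It satisfies
\begin{equation}\label{eqn:v}
v=c(e^{-s},t)\ \text{ on }K,\qquad \dbar v=\1_K\,\dbar\big[c(e^{-s},t)\big],\qquad v(\zeta+2\pi i)=\omega v(\zeta).
\end{equation}

\subsection{Convergence}

\begin{lemma}\label{lemma:Bounded}
The function $v$ is bounded.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:Bounded}]
We work on the cylinder $\C/2\pi i\Z$. Let $M>\sup|c(e^{-s},t)|$ be a regular value of $|v|$. Then $U=\ln^+(|v|/M)$ is subharmonic and $O(s)$, so its Riesz mass near the end of the cylinder is finite. Each closed component of $\{|v|=M\}$ carries a positive mass, equal to the variation of $\arg v$ along it. This variation lies in $2\pi(\Z+\{0,\pm\lambda\})$, so there are finitely many such curves.

Only finitely many components of $\{|v|<M\}$ meet a given circle. Since this set contains $K$, one of its components is therefore unbounded, and $U$ vanishes on it. Let $m(s)=\max_tU$. Beurling's harmonic measure estimate gives $m(s)\le\theta\max(m(s-1),m(s+1))$ with a fixed $\theta<1$. Iterating $[s/2]$ times and using $m(s)=O(s)$, we get $m(s)\to0$.
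\end{proof}

Since $\dbar v$ is bounded too, $v$ is uniformly bounded in $W^{1,p}$ on unit disks for each $p<\infty$. In particular it is uniformly H\"older continuous. The next lemma is the only place where cleanness is used.

\begin{lemma}\label{lemma:Convergence}
There are $\delta\in(0,\frac12]$ and a continuous function $v_\infty$ such that $v(s+it)=v_\infty(t)+O(e^{-\delta s})$. The set $\{v_\infty\ne c\}$ consists of finitely many intervals $(\alpha,\beta)$ modulo $2\pi$, and on each of them $v_\infty\equiv c(\alpha)=c(\beta)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:Convergence}]
Let
\[
\cS(s)=\frac12\int_0^{2\pi}\Im(\overline vv_t)\,dt,\qquad \cE(s)=\int_0^{2\pi}|v_s|^2dt.
\]
By Stokes' theorem, $\cS$ has an absolutely continuous representative with $\cS'=\int\Im(\overline{v_s}v_t)dt$. We have $v_t=iv_s$ on $\Omega$, while $v_s=O(e^{-s})$ and $v_t=O(1)$ a.e.\ on $K$. Hence $\cS'=\cE+O(e^{-s})$. The averages of $\cS$ over unit intervals are bounded, so $\cE$ is integrable and $\cS$ has a finite limit $\cS_\infty$.

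We claim that there is a finite set $\cV$ such that, for a.e.\ $s$,
\begin{equation}\label{eqn:NonlinearSlice}
\dist(\cS(s),\cV)\lesssim\cE(s)+e^{-s}.
\end{equation}
If the line $\Re\zeta=s$ misses $K$, then $v$ has oscillation $O(\cE^{1/2})$ over a period. When $\omega\neq1$ this forces $v=O(\cE^{1/2})$, and when $\omega=1$ we may subtract a constant from $v$. In both cases $\cS=O(\cE)$.

Otherwise write $\gamma(t)=c(e^{-s},t)$. Up to a constant and an error $O(e^{-s})$, the quantity $\cS(s)$ is the sum of the terms
\[
\frac12\int_\alpha^\beta\Im(\overline vv_t-\overline\gamma\gamma')\,dt
\]
over the intervals $(\alpha,\beta)$, modulo $2\pi$, in which the line meets $\Omega$. On each interval $|\gamma(\alpha)-\gamma(\beta)|\le\int_\alpha^\beta|v_t|$. Since $c'\ne0$, there is $h_0>0$ such that $\beta-\alpha\le h_0$ implies $\beta-\alpha\lesssim\int_\alpha^\beta|v_t|$. By Cauchy--Schwarz both sides are then $\lesssim\int_\alpha^\beta|v_t|^2$. So the short intervals contribute $O(\cE)$ in total.

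There are at most $2\pi/h_0$ other intervals. The term of each is the signed area of a closed curve, so it may be computed with the origin at $\gamma(\alpha)$. It equals $-I(\alpha,\beta)+O(\cE+e^{-s})$, where
\[
I(\alpha,\beta)=\frac12\int_\alpha^\beta\Im\left(\overline{(c(t)-c(\alpha))}\,c'(t)\right)dt,\qquad|\nabla I|\lesssim|c(\alpha)-c(\beta)|.
\]
By cleanness, the set $Z=\{(\alpha,\beta):c(\alpha)=c(\beta)\}$ is locally a point or a line, and $\dist((\alpha,\beta),Z)\lesssim|c(\alpha)-c(\beta)|$ for $|\alpha-\beta|\le2\pi$. The function $I$ is locally constant on $Z$ and is invariant under the shift by $(2\pi,2\pi)$. Hence $I(\alpha,\beta)$ is within $O(|c(\alpha)-c(\beta)|^2)=O(\cE+e^{-s})$ of a finite set. This proves \eqref{eqn:NonlinearSlice}.

It follows that $\cS_\infty\in\cV$, and then that $\int_s^\infty\cE\lesssim\cE(s)+e^{-s}$. Thus $\int_s^\infty\cE$ decays exponentially, and $v(s+i\,\cdot)$ converges exponentially fast in $L^2$. By the H\"older bound it also converges uniformly, at a smaller exponential rate.

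Where $v_\infty\neq c$, the function $v$ is eventually holomorphic, so $v_\infty$ is locally constant there. This set is not all of $\R$, because $K$ contains points with arbitrarily large $s$. Each of its components $(\alpha,\beta)$ has $c(\alpha)=c(\beta)$, and so has length at least $h_0$.
\end{proof}

\subsection{Walls and Seams}

The endpoints $t_j$ of the intervals in Lemma \ref{lemma:Convergence} define {\it rays} $t=t_j$. A side of a ray is {\it open} if one of these intervals lies on that side. The ray is a {\it wall} if one side is open and a {\it seam} if both are. Fix a small $\eta>0$ such that distinct rays are more than $8\eta$ apart.

\begin{definition}[Pair]
Consider a half-strip symmetric about the real axis. A {\it pair} is a function $x=A+D$ such that $A$ is real and holomorphic, $D$ is holomorphic off the axis, $D^*=-D$, and $R=D^2$ extends holomorphically across the axis. We call $R$ the {\it discriminant}.
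\end{definition}

A pair has continuous boundary values $x_\pm(s)$ from above and below. They are both real where $R(s)\ge0$, and they are equal where $R(s)\le0$. Adding a real holomorphic function to a pair, or multiplying by one, gives a pair.

\begin{lemma}\label{lemma:Rays}
Let $T$ be a compact set in the interior of $\{v_\infty=c\}$. Then $s+it\in K$ for $t\in T$ and $s$ large. For each ray there is a function $y_j(z)=O(e^{-\delta s})$ on $|\Im z|<3\eta$ such that, on the open sides,
\begin{equation}\label{eqn:Hodograph}
v\big(z+i(t_j+y_j(z))\big)=c\big(e^{-z},t_j+y_j(z)\big).
\end{equation}
It is real and holomorphic for a wall, and it is a pair $A_j+D_j$ with discriminant $R_j$ for a seam. Every point of $\partial\Omega$ with $|t-t_j|\le2\eta$ satisfies $t=t_j+y_{j,\pm}(s)$ for one of the signs.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:Rays}]
Let $t_0$ be any point with $v_\infty(t_0)=c(t_0)$. Since $c'(t_0)\ne0$, the map
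\begin{equation}\label{eqn:Psi}
\Psi(z,y)=\big(z+i(t_0+y),\;c(e^{-z},t_0+y)\big)
\end{equation}
is biholomorphic for $\Re z$ large and $|y|$ small. For $|t-t_0|\le4\eta$ define $(z(\zeta),y(\zeta))=\Psi^{-1}(\zeta,v(\zeta))$. These functions are continuous, and holomorphic on $\Omega$. On $K$ we have $z=s$ and $y=t-t_0$. As $s\to\infty$, $y\to0$ on an open side of $t_0$, and $y\to t-t_0$ on a side where $v_\infty=c$.

Suppose $v_\infty=c$ near $t_0$. Then $S=z-i(t_0+y)$ equals $\overline\zeta$ on $K$, and $S-\overline\zeta\to0$ near $t=t_0$. If $\zeta_0\in\Omega$ is close to this line and $\Re\zeta_0$ is large, consider the part of $\Omega$ in a disk of small fixed radius about $\zeta_0$. The harmonic function $\Re[(S-\overline{\zeta_0})(\zeta-\zeta_0)]$ is positive on its boundary and vanishes at $\zeta_0$. This contradiction proves the first claim.

Now let $t_0$ be a ray. Each line $t=t_0\pm4\eta$ either lies on an open side, where $z=\zeta-it_0+o(1)$, or lies in $K$, where $z$ is real. Also $\Re z=s+o(1)$ throughout. Non-real values of $z$ are taken only in $\Omega$. By the argument principle, a non-real $z_0$ with $|\Im z_0|<3\eta$ and $\Re z_0$ large is taken exactly once if the corresponding side is open, and is not taken otherwise. Regarding $y$ as a function of $z$ gives a holomorphic solution of \eqref{eqn:Hodograph} on each open side.

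The function $z$ cannot equal a large real constant on a component of $\Omega$ in the strip, since the boundary of that component would lie in a vertical line. Let $z_0$ be real. If $z_0$ is taken at a point of $\Omega$, then both sides are open and $z$ is injective near that point, so $y(z)$ is holomorphic across $z_0$. If not, $\zeta(z)$ accumulates only on $K$ as $z\to z_0$, so $\Im y(z)\to0$.

For a wall only the second case occurs, and $y$ extends by reflection. For a seam, the imaginary parts of $y+y^*$ and $yy^*$ tend to $0$ at the axis in both cases. These functions therefore extend holomorphically, and $y$ is a pair with $A=(y+y^*)/2$.

The bound $y=O(e^{-\delta s})$ follows from Lemma \ref{lemma:Convergence}. For a wall we obtain it first on $|\Im z|\ge\eta$ and then apply the Phragm\'en--Lindel\"of principle. Finally, each point of $\partial\Omega$ in the strip is a limit of points of $\Omega$ at which $z$ is not real. This gives the last claim.
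\end{proof}

Near a wall, $\partial\Omega$ is thus the analytic graph $t=t_j+y_j(s)$, with $\Omega$ on one side and $K$ on the other.

Call a seam {\it wild} if $R_j\not\equiv0$ and $R_j$ has arbitrarily large real zeros. Near a seam which is not wild, eventually $R_j\equiv0$, $R_j<0$, or $R_j>0$. In the first two cases $K$ is contained in a curve near the seam, so it is absent by Definition \ref{def:Local}(2). In the third case, for the same reason, $K$ is either absent or is the closed region between the graphs $t=t_j+A_j\pm\sqrt{R_j}$. We delete the seams near which $K$ is absent. We count each remaining non-wild seam as two walls, since each half of $y_j$ then extends by reflection.

The rays now fall into {\it clusters} of two kinds:
\begin{enumerate}
\item a {\it chain} $t_0<\dots<t_\ell$, $\ell\ge1$, in which $t_0,t_\ell$ are walls and the other rays are wild seams;
\item a {\it periodic} cluster $(t_j)_{j\in\Z}$, $t_{j+\ell}=t_j+2\pi$, in which all rays are wild seams.
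\end{enumerate}
On a cluster $v_\infty$ is a constant $v_0$, with $c(t_j)=v_0$ for all $j$. In the periodic case $\omega v_0=v_0$. We fix a cluster, and our task is to show that it has no seams.

\section{The Linearized Problem}\label{sec:Linear}

\begin{definition}[Configuration]
A {\it configuration} is a function $F$, holomorphic on the half-strips between consecutive rays of the cluster, which within a fixed distance of each ray has the form
\[
F(z+it_j)=d_j\big(x_j(z)+ip_j(z)\big),\qquad|d_j|=1.
\]
Here $d_j$ is a constant, and the {\it forcing} $p_j$ is real and holomorphic. At a wall $x_j$ is real and holomorphic. At a seam it is a pair whose discriminant is not identically zero and has arbitrarily large real zeros. In the periodic case we require $F(\zeta+2\pi i)=\omega_FF(\zeta)$, $d_{j+\ell}=\omega_Fd_j$ and $p_{j+\ell}=p_j$ for some $|\omega_F|=1$.
\end{definition}

Multiplying a configuration by $e^{\mu\zeta}$, $\mu\in\R$, gives a configuration with forcing $e^{\mu z}p_j$. We may also add a function holomorphic across the rays, provided it has the multiplier $\omega_F$ in the periodic case.

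For a pair, $|A|^2$ and $|D|^2=|R|$ are subharmonic, and $\Delta|R|=4|D'|^2$. This yields the following {\it local estimates}. On each half-strip and over $[s,s+1]$, the supremum of $F$, its $C^{1/2}$ norm and the $L^2$ norm of $F'$ are bounded by a constant times the sum of $\|F\|_{L^2}$ and $\sup|p_j|$ over $[s-1,s+2]$. The constant depends only on the geometry of the strips.

The main result of this section says that a configuration with polynomial forcing is almost a single polynomial, with no jumps at the seams.

\begin{theorem}\label{thm:Linear}
Let $F$ be a configuration which is $O(e^{\gamma s})$ for every $\gamma>0$. Suppose that each $p_j$ is a polynomial up to an error $O(e^{-\epsilon s})$, and that these polynomials are constant in the periodic case. Then $F=q(\zeta)+O(e^{-\epsilon's})$ for some polynomial $q$ and some $\epsilon'>0$. In the periodic case $q$ is constant and $\omega_Fq=q$.
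\end{theorem}

\subsection{The Signed Area}

Integrals in $t$, the $L^2$ norm $\|\cdot\|$, and sums over $j$ are taken over the chain or over one period.

Let $p=(p_j)$ be a real vector. A {\it path} $g(t)$ is a function of class $W^{1,2}$ between consecutive rays, together with a set of {\it active} rays which includes the walls. At an inactive ray $g$ is continuous. At an active ray its one-sided values lie on the line $d_j(\R+ip_j)$. In the periodic case $g(t+2\pi)=\omega_Fg(t)$. The jumps of $g$ are
\[
J_j=\Re\big(\overline{d_j}\,(g(t_j+)-g(t_j-))\big),
\]
where we take $g=0$ beyond the walls. Define
\[
\cS(g,p)=\frac12\int\Im(\overline gg')\,dt-\frac12\,p\cdot J.
\]
For a fixed active set this is a quadratic form in $(g,p)$. Integration by parts gives its first variation,
\begin{equation}\label{eqn:Variation}
\dot\cS=\int\Im(\overline{\dot g}\,g')\,dt-\dot p\cdot J.
\end{equation}

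\begin{lemma}\label{lemma:Slice}
Every path satisfies
\begin{equation}\label{eqn:SliceA}
|\cS(g,p)|\lesssim\|g'\|^2+|p|^2+|p|\,\|g\|.
\end{equation}
For each $p^0$ there are $\epsilon_0>0$ and a finite set $\cV$ such that, if $\|g'\|\le\epsilon_0$ and $|p-p^0|\le\epsilon_0$, then
\begin{equation}\label{eqn:SliceB}
\dist\big(\cS(g,p)+(p-p^0)\cdot J,\ \cV\big)\lesssim\|g'\|^2+|p-p^0|^2.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:Slice}]
Fix one of the finitely many active sets. The step functions which are paths for $p^0$ are the solutions of a finite linear system. The averages of $g$ between the rays satisfy this system with error $O(\|g'\|+|p-p^0|)$. If the error is small, the system is solvable, and it has a solution $g_0$ within $O(\|g'\|+|p-p^0|)$ of $g$. By \eqref{eqn:Variation},
\[
\cS(g,p)=\cS(g_0,p^0)-(p-p^0)\cdot J(g_0)+\cS(g-g_0,p-p^0).
\]
Again by \eqref{eqn:Variation}, $\cS(\cdot,p^0)$ is constant on the affine space of solutions. This proves \eqref{eqn:SliceB}. For $p^0=0$ the system is always solvable and $\cS(g_0,0)=0$, which proves \eqref{eqn:SliceA}.
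\end{proof}

Except at the discrete set of zeros of the discriminants, each slice $F(s+i\,\cdot)$ of a configuration is a path for $p(s)$, with locally constant active set. Its signed area $\cS(s)$ is continuous at such a zero $s_0$, because there $|F'|\lesssim|z-s_0|^{-1/2}$. Since $F_t=iF_s$, we get
\begin{equation}\label{eqn:Area}
\cS'(s)=\|F_s\|^2-p'(s)\cdot J(s),\qquad|J|\lesssim\|F\|+\|F_t\|.
\end{equation}

\subsection{Proof of Theorem \ref{thm:Linear}}

\subsubsection{Polynomial Growth}

Let $n\ge1$ bound the degrees of the forcing. For large $\tau$ put $X^2=\int\|F_s\|^2e^{-s/\tau}ds$, which is finite by the local estimates. Hardy's inequality gives $\int\|F\|^2e^{-s/\tau}ds\lesssim\tau+\tau^2X^2$. Integrate \eqref{eqn:Area} against $e^{-s/\tau}$, integrate by parts, and use \eqref{eqn:SliceA}. We find
\[
X^2\lesssim X^2/\tau+\tau^{2n}+\tau^{n-1/2}(\tau^{1/2}+\tau X).
\]
So $X\lesssim\tau^{n+1/2}$, and $\|F(\tau+i\,\cdot)\|\lesssim1+\tau^{1/2}X\lesssim\tau^{n+1}$.

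It therefore suffices to prove the theorem by induction on $n\ge0$, under the assumptions that the degrees are at most $n$ and that $\|F\|=o(s^{n+1})$.

\subsubsection{A Monotonicity Formula}

Put $B=F/s^n$ and $\hat p=p/s^n$. Then $\|B\|=o(s)$, and
\[
\hat p=p^0+p^1/s+O(s^{-2}),\qquad \hat p'=-p^1/s^2+O(s^{-3}).
\]
When $n=0$, both $\hat p-p^0$ and $\hat p'$ are exponentially small. Define
\[
\alpha=\cS(B,\hat p),\qquad\beta=\alpha-\frac n{2s}\|B\|^2,\qquad\cE=\|B_s\|^2+\frac n{2s^2}\|B\|^2.
\]
Since $B_t=i(B_s+nB/s)$, we have $\|B_t\|^2\lesssim\cE$. Writing $J$ for the jumps of $B$, we obtain from \eqref{eqn:Variation}
\begin{equation}\label{eqn:Beta}
\beta'=\cE-\hat p'\cdot J\ge\tfrac12\cE-Cs^{-2}.
\end{equation}

Suppose $\beta\to\infty$. Then $\alpha\to\infty$, and \eqref{eqn:SliceB} forces $\|B_t\|>\epsilon_0$ for large $s$. Hence $\beta'\gtrsim1$ and $\beta\gtrsim s$. By \eqref{eqn:SliceA} we have $\beta\le C\beta'+o(s)$, so $\beta$ grows exponentially. This contradicts \eqref{eqn:SliceA} and the local estimates.

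Thus $\beta$ has a finite limit $\alpha_\infty$, and $\cE$ is integrable. Consequently $\|B\|=o(s^{1/2})$ and $\alpha\to\alpha_\infty$. Applying \eqref{eqn:SliceB} along a sequence on which $\cE\to0$ shows that $\alpha_\infty\in\cV$. We deduce that
\begin{equation}\label{eqn:Key}
\big|\alpha-\alpha_\infty+(\hat p-p^0)\cdot J\big|\lesssim\cE+|\hat p-p^0|^2.
\end{equation}
Indeed, this is \eqref{eqn:SliceB} when $\|B_t\|\le\epsilon_0$. Otherwise the left side is $\lesssim1+\|B_t\|\lesssim\|B_t\|^2$.

If $n=0$, then \eqref{eqn:Beta} and \eqref{eqn:Key} give $\int_s^\infty\cE\lesssim\cE(s)+e^{-\epsilon s/2}$. So $F$ converges exponentially fast to a step function, first in $L^2$ and then uniformly by the local estimates. Each jump of $F$ at a seam vanishes for arbitrarily large $s$, so the limit is a constant. This proves the case $n=0$.

Now let $n\ge1$ and put $\Lambda=s(\beta-\alpha_\infty)$. From \eqref{eqn:Beta}, \eqref{eqn:Key} and $-s\hat p'=\hat p-p^0+O(s^{-2})$ we get
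\begin{align*}
\Lambda'&=s\|B_s\|^2+(\alpha-\alpha_\infty-s\hat p'\cdot J)=s\|B_s\|^2+O(\cE+s^{-2}),\\
\Lambda&\le-\tfrac n4\|B\|^2+C+Cs\cE.
\end{align*}
Since $\cE$ is integrable, each interval $[\tau,2\tau]$ with $\tau$ large contains a point at which $s\cE\le1$. It follows that $\Lambda$ is bounded, that $\int s\|B_s\|^2ds<\infty$, and that $\|B\|$ is bounded at these points. By Cauchy--Schwarz,
\begin{equation}\label{eqn:Slow}
\int_\tau^{2\tau}\|B_s\|\,ds\to0.
\end{equation}
So $\|B\|$ is bounded. By the local estimates, the slices of $B$ are uniformly bounded and equicontinuous between the rays.

\subsubsection{Convergence}

The set of uniform limit points of the slices of $B$ is compact and connected. We show that it is finite. By \eqref{eqn:Slow}, each limit point $B_*$ is the uniform limit of $B$ over a sequence of intervals $[\tau,2\tau]$. It is a step function, because $\|B_t\|^2$ is integrable.

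Let $L_j=d_j(\R+ip_j^0)$. Consider a maximal interval $(t_l,t_m)$ on which $B_*$ equals a constant $u$. The rays $t_l$ and $t_m$ are active throughout $[\tau,2\tau]$, and $u\in L_l\cap L_m$. If $u$ lies on two non-parallel lines $L_j$ with $l\le j\le m$, there are only finitely many possibilities for it.

Otherwise all these lines through $u$ have a common direction $d$, $|d|=1$. At a seam whose line misses $u$, the function $F$ has no jump for $s\in[\tau,2\tau]$. So $\Im(\overline dF)$ is continuous across the seams in $(t_l,t_m)$, and
\begin{equation}\label{eqn:Drift}
\frac d{ds}\int_{t_l}^{t_m}\Re(\overline dF)\,dt=\int_{t_l}^{t_m}\Im(\overline dF_t)\,dt=\overline dd_m\,p_m(s)-\overline dd_l\,p_l(s).
\end{equation}
Here $\overline dd_m$ and $\overline dd_l$ are $\pm1$. The terms of degree $n$ on the right cancel, since $L_l=L_m$. Integrating over $[\tau,2\tau]$ and letting $\tau\to\infty$ gives
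\[
n(t_m-t_l)\Re(\overline du)=\overline dd_m\,p_m^1-\overline dd_l\,p_l^1.
\]
Together with $u\in L_l$, this determines $u$.

It remains to consider a periodic cluster on which $B_*$ is a single constant $u$. Here $p^0=0$, so all the lines pass through $0$. If $u\neq0$, then $\omega_F=1$ and the lines through $u$ have direction $d=u/|u|$. The computation \eqref{eqn:Drift} over a period then has right side $0$. This gives $\Re(\overline du)=0$, a contradiction. So $u=0$.

The limit set is therefore finite, and $B$ converges. At the zeros of the $j$th discriminant, $B$ has no jump and its value lies on $d_j(\R+i\hat p_j)$. Hence the limit is a constant $u$ lying on every $L_j$, and $u=0$ in the periodic case. The configuration $F-u\zeta^n$ is $o(s^n)$, and its forcing has degree at most $n-1$. The induction hypothesis completes the proof. \qed

\section{Asymptotic Expansions}\label{sec:Expansion}

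We shall need to solve the $\dbar$-equation on a cluster. Put $d_j=c'(t_j)/|c'(t_j)|$. In the chain case, call a function $\varphi$ on $\C$ {\it symmetric} if
\[
\varphi(\overline\zeta+2it_j)=d_j^2\,\overline{\varphi(\zeta)},\qquad j=0,\ell.
\]
In the periodic case call it symmetric if $\varphi(\zeta+2\pi i)=\omega\varphi(\zeta)$. In both cases $\varphi(\zeta+iT)=\omega_0\varphi(\zeta)$ for a fixed $|\omega_0|=1$, where $T=2(t_\ell-t_0)$ or $T=2\pi$. A function on the cluster which vanishes near the walls, and has multiplier $\omega$ in the periodic case, will be extended symmetrically and set to zero for $s$ below a large $s_0$.

\begin{lemma}\label{lemma:Dbar}
Let $e^{-iNT}=-\omega_0$ with $N$ real. There is a linear operator $\varphi\mapsto G$ on symmetric functions such that $\dbar G=\varphi$ and
\[
\sup e^{\nu s}|G|\le C\sup e^{\nu s}|\varphi|\qquad\text{whenever }|\nu-N|<\pi/T.
\]
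The constant $C$ depends only on $T$ and $\nu-N$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:Dbar}]
Convolve $\varphi$ over a period strip with $e^{-N\zeta}/(T\sinh(\pi\zeta/T))$. This kernel has multiplier $\omega_0$ and the singularity $1/\pi\zeta$, and its product with $e^{\nu s}$ is integrable over the strip. By Fourier expansion, an entire function with multiplier $\omega_0$ which is $O(e^{-\nu s})$ on $\C$ vanishes. So the solution is unique, and hence symmetric.
\end{proof}

A {\it Dulac polynomial} is a finite sum $P(\zeta)=\sum e^{-\mu\zeta}q_\mu(\zeta)$ with $\mu>0$ and $q_\mu$ polynomials. If a Dulac polynomial is $O(e^{-\nu s})$ along a sequence tending to infinity on a horizontal line, then it is $O(e^{-\nu s})$ on every horizontal half-strip.

Let $P=O(e^{-\delta s})$ be a Dulac polynomial. In the periodic case we require that the $q_\mu$ are constant and that $P(\zeta+2\pi i)=\omega P(\zeta)$. Let $y_j^P(z)$ be the small solution of \eqref{eqn:Hodograph} with $v_0+P$ in place of $v$. It is holomorphic. It is obtained by iterating a contraction with factor $O(e^{-\delta s})$, so it agrees with a Dulac polynomial up to any prescribed exponential order. In the periodic case the coefficients of this expansion are constant.

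We say that $P$ has {\it order} $\nu$ if
\[
v-v_0-P=O(e^{-\nu s}),\qquad y_j-y_j^P=O(e^{-\nu s}).
\]
The first bound is required on each closed half-strip lying strictly between consecutive rays, and the second on each closed half-strip in $|\Im z|<3\eta$.

\begin{theorem}\label{thm:Expansion}
There are Dulac polynomials of arbitrarily high order. At each seam of the cluster, $D_j=O(e^{-\nu s})$ on $|\Im z|\le2\eta$ for every $\nu$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:Expansion}]
The polynomial $P=0$ has order $\delta$. Given $P$ of order $\nu\ge\delta$, we construct one of order $\nu+\delta/2$.

Let $h=v-v_0-P$. Subtracting the equations for $y_j$ and $y_j^P$ gives
\[
h\big(z+i(t_j+y_j)\big)=\big(c'(t_j)+O(e^{-\delta s})\big)(y_j-y_j^P).
\]
By Cauchy's estimate for $h'$, it follows that
\begin{equation}\label{eqn:Compare}
h(z+it_j)=c'(t_j)(y_j-y_j^P)(z)+O(e^{-(\nu+\delta)s})
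\end{equation}
on closed half-strips in $0<|\Im z|<3\eta$ within the cluster.

Define $E$ to be $c'(t_j)(y_j-y_j^P)(\zeta-it_j)$ within distance $\eta$ of the $j$th ray, and $h$ at distance more than $2\eta$ from the rays. In between, interpolate with a smooth function of $t$. By \eqref{eqn:Compare}, $\dbar E=O(e^{-(\nu+\delta)s})$ off the rays. Lemma \ref{lemma:Dbar} applies to all exponents outside a discrete set. It gives $\nu'\in(\nu+\delta/2,\nu+\delta)$ and $G=O(e^{-\nu's})$, holomorphic near the rays, such that $F=E-G$ is a configuration. Its forcing is
\[
p_j=-|c'(t_j)|\,(y_j^P)^{\rm im}+O(e^{-\nu's}),
\]
which is a Dulac polynomial up to $O(e^{-\nu's})$.

Let $\mu$ be the supremum of the exponents $\mu'$ with $F=O(e^{-\mu's})$, and suppose $\mu<\nu'$. We have $p_j(s)=\Im(\overline{d_j}F(s+it_j))$ for arbitrarily large $s$. So $p_j$ has no terms with exponent less than $\mu$, and Theorem \ref{thm:Linear} applies to $e^{\mu\zeta}F$. It gives a polynomial $q\ne0$ such that the configuration $F-e^{-\mu\zeta}q$ has a strictly larger decay exponent. The subtraction changes only the terms of exponent $\mu$ in the forcing, and by the same reasoning it removes them.

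If the forcing had no terms of exponent $\mu$, then the leading coefficient of $q$ is a real multiple of $d_je^{i\mu t_j}$ for each $j$. Hence $e^{i\mu(t_1-t_0)}d_1/d_0\in\R$, which confines $\mu$ to a discrete set. Thus only finitely many values $\mu<\nu'$ can occur. After finitely many subtractions we reach a Dulac polynomial $P_1=O(e^{-\nu s})$ with $E-P_1=O(e^{-(\nu+\delta/2)s})$.

As in \eqref{eqn:Compare}, $P_1(z+it_j)=c'(t_j)(y_j^{P+P_1}-y_j^P)+O(e^{-(\nu+\delta)s})$. Therefore $P+P_1$ has order $\nu+\delta/2$.

Finally, let $P$ have order $\nu$. At the real zeros of $R_j$ the value of $y_j$ is real, so $(y_j^P)^{\rm im}=O(e^{-\nu s})$ there. Because of its Dulac expansion, this function satisfies the same bound on the whole half-strip. Hence $D_j=(y_j-y_j^*)/2=O(e^{-\nu s})$.
\end{proof}

\section{Quasianalyticity}\label{sec:Quasi}

\begin{theorem}\label{thm:NoWild}
There are no wild seams.
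\end{theorem}

Suppose that our cluster has a seam. In this section $j$ runs over its seams. A holomorphic function on a half-strip can decay faster than every exponential, so Theorem \ref{thm:Expansion} is not yet a contradiction. We first continue the $y_j$ to a much larger domain, with a $\dbar$-error controlled by the $D_j$ themselves. We then show that the $D_j$ decay doubly exponentially, and finally that they vanish.

\subsection{Continuation by Reflection}

Let $\chi(t)$ be smooth and even, with $\chi=0$ for $|t|\le\eta/2$ and $\chi=1$ for $|t|\ge\eta$. We close up the holes by setting
\[
\tilde y_j=A_j+\chi D_j,\qquad\varphi(z+it_j)=c'(t_j)\,\dbar\tilde y_j(z)=\tfrac i2c'(t_j)\chi'(t)D_j(z).
\]
Put $\varphi=0$ on the rest of the cluster, and extend it symmetrically.

\begin{lemma}\label{lemma:Unfold}
Let $\kappa=\delta/2$. Each $\tilde y_j$ extends to a bounded $C^1$ function on $\cD=\{s>s_0,\ |t|<e^{\kappa s}\}$ which satisfies
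\begin{equation}\label{eqn:Unfold}
c'(t_j)\,\dbar\tilde y_j(z)=\big(1+O(e^{-\kappa s})\big)\,\varphi\big(z+it_j+O(e^{-\kappa s})\big).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:Unfold}]
Put $\sigma=e^{-\delta s}$, and call a function small if it and its gradient are $O(\sigma)$. Let $\Psi_l$ be the map \eqref{eqn:Psi} at the ray $t_l$. It takes graphs of small functions $y(z)$ to graphs of functions $u(\zeta)$ with $u-v_0$ small, and conversely. This holds uniformly in $\Im z$, and $\zeta=z+it_l+O(\sigma)$. Differentiating \eqref{eqn:Hodograph} for $u$ gives
\begin{equation}\label{eqn:DbarTransform}
y_{\overline z}=\frac{1-i\overline{y_z}}{c_t-iu_\zeta}\,u_{\overline\zeta}=\frac{1+O(\sigma)}{c'(t_l)}\,u_{\overline\zeta}.
\end{equation}

Let $\tilde v$ be the smooth function on the cluster whose graph is $\Psi_j(\operatorname{graph}\tilde y_j)$ near each seam, and which equals $v$ elsewhere. Then $\tilde v-v_0$ is small, and $\dbar\tilde v(\zeta)=(1+O(\sigma))\varphi(\zeta+O(\sigma))$. In the periodic case $\tilde v$ is defined on a half-plane, and we apply $\Psi_j^{-1}$ to its graph.

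In the chain case, continue the graph slightly beyond each wall $t_l$ by $\Psi_l(\operatorname{graph}y_l)$. Near the wall it is invariant under the involution $\iota_l$ which corresponds under $\Psi_l$ to $(z,y)\mapsto(\overline z,\overline y)$. Suppose $u-v_0$ is small. Then $\iota_l$ takes the graph of $u$ to the graph of a function $u_1$, and the point over $\zeta$ to a point over
\[
\zeta_1=\overline\zeta+2it_l+O(\sigma),
\]
where the error is small in $C^1$. Since $e^{-s}\le\sigma^2$, formulas \eqref{eqn:Psi} and \eqref{eqn:DbarTransform} show that at corresponding points
\[
|u_1-v_0|\le|u-v_0|+O(\sigma^2),\qquad\|du_1\|\le\|du\|+O(\sigma^2),\qquad\dbar u_1=(1+O(\sigma))\,d_l^2\,\overline{\dbar u}.
\]

We may therefore apply $\iota_0$ and $\iota_\ell$ alternately up to $C\sigma^{-1/2}$ times. The bounds on the function and its gradient increase by only $O(\sigma^{3/2})$ in total. The accumulated $C^1$ error in position, and the relative error in $\dbar u$, are $O(\sigma^{1/2})$. Adjacent images of the graph agree near their common wall. So they form the graph of an extension of $\tilde v$ to $|t|<2\sigma^{-1/2}$, and this extension satisfies $\dbar\tilde v(\zeta)=(1+O(\sigma^{1/2}))\varphi(\zeta+O(\sigma^{1/2}))$. Now apply $\Psi_j^{-1}$.
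\end{proof}

We shall twice use the following form of Cauchy's formula. Write $\|\cdot\|_*$ for the sum of the $L^1(\C)$ and $L^\infty(\C)$ norms. Let $H$ be continuous on $\C$ and zero on the left half-plane, with $\|\dbar H\|_*<\infty$. The Cauchy transform of $\dbar H$ is $O(\|\dbar H\|_*)$ and tends to $0$ at infinity, and it differs from $H$ by an entire function. If this entire function is bounded, then it vanishes, and
\begin{equation}\label{eqn:Cauchy}
\sup|H|\lesssim\|\dbar H\|_*.
\end{equation}

\subsection{Doubly Exponential Decay}

\begin{lemma}\label{lemma:DoubleExp}
There is $\gamma_0>0$ such that $|D_j|\le\exp(-e^{\gamma_0s})$ for $|t|\le\eta$ and large $s$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:DoubleExp}]
Fix $0<\epsilon<\frac15\min(\kappa,\pi/T)$. Let $N$ be large with $e^{-iNT}=-\omega_0$. Unless stated otherwise, constants are independent of $N$. By Theorem \ref{thm:Expansion}, the quantity
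\[
X=\max_j\ \sup_{s\ge s_0,\ |t|\le3\eta/2}e^{(N-\epsilon)s}|D_j|
\]
is finite. We shall prove that $X\le N^{CN}$. The lemma then follows by choosing $N$ within a bounded distance of $e^{s/2C}$.

Let $G$ solve $\dbar G=\varphi$ as in Lemma \ref{lemma:Dbar}. Then $|\varphi|+|G|\lesssim Xe^{-(N-\epsilon)s}$. Cauchy's estimate for $e^{Nz}D_j$ gives $|\nabla\varphi|\lesssim NXe^{-(N-\epsilon)s}$ for $s\ge s_0+1$. By Theorem \ref{thm:Expansion} we also have
\begin{equation}\label{eqn:Qualitative}
G=O(e^{-(N+3\epsilon)s}),
\end{equation}
with a constant depending on $N$.

{\bf (1) The linear solution $G$ is almost real on the seams.} On $\cD$ put
\[
g_j(z)=\tilde y_j(z)-\frac{G(z+it_j)}{c'(t_j)},\qquad\psi_j=g_j-g_j^*.
\]
For $|t|<\eta/2$ we have $\tilde y_j=A_j$. So there $\psi_j=-2i\,(G(z+it_j)/c'(t_j))^{\rm im}$, which is holomorphic. We claim that
\begin{equation}\label{eqn:PsiBound}
|\psi_j|\le Ye^{-(N+2\epsilon)s}\quad\text{for }|t|\le2\eta,\ s\ge s_0+1,\qquad Y=N^CX+N^{CN}.
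\end{equation}

Let $\vartheta$ be a cutoff with bounded gradient, supported in $\cD$ and equal to $1$ on $\{s\ge s_0+1,\ |t|\le\frac12e^{\kappa s}\}$. Set
\[
H=\vartheta\,\psi_j\,e^{(N+3\epsilon)z}\,(1+z/N^2)^{-M},\qquad M=\lceil4N/\kappa\rceil.
\]
We estimate $\|\dbar H\|_*$, splitting at $s_1=2\kappa^{-1}\ln(2N^2)$.

The part of $\cD$ with $s\le s_1$ has area at most $N^C$. On it $|\dbar\psi_j|\lesssim1$ and $|\psi_j|\lesssim1+Xe^{-(N-\epsilon)s}$, so it contributes at most $N^CX+N^{CN}$.

For $s\ge s_1$ we have $Ne^{-\kappa s}\le1$. By \eqref{eqn:Unfold} the main terms of $\dbar g_j$ cancel, which leaves
\[
|\dbar\psi_j|\lesssim NXe^{-(N-\epsilon+\kappa)s}.
\]
Since $\kappa>4\epsilon$ and $|1+z/N^2|^{-M}\le(1+t^2/N^4)^{-1}$, this contributes at most $N^CX$. Where $s\ge s_1$ and $\nabla\vartheta\neq0$, we have $|1+z/N^2|^{-M}\le(2N^2e^{-\kappa s})^M\le e^{-2Ns}$. So these points contribute $O(1+X)$. Altogether $\|\dbar H\|_*\le N^CX+N^{CN}$.

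The entire function associated with $H$ has exponential type. It is bounded on the left half-plane and, by \eqref{eqn:Qualitative}, on the positive axis. By the Phragm\'en--Lindel\"of principle in two quadrants it is bounded. So \eqref{eqn:Cauchy} applies. For $|t|\le2\eta$ we have $|1+z/N^2|^M\le e^{M|z|/N^2}\lesssim e^{\epsilon s}$, and \eqref{eqn:PsiBound} follows.

{\bf (2) The area identity.} We now reopen the holes. Define
\[
E(\zeta)=G(\zeta)+\sum_jc'(t_j)\,\big((1-\chi)D_j\big)(\zeta-it_j),\qquad F=e^{N\zeta}E.
\]
Off the rays $\dbar E=0$, and $F$ is a configuration. Its forcing vanishes at the walls, because $G$ is symmetric. At a seam the forcing is a constant multiple of $e^{Nz}\psi_j$. Thus
\[
|F|\lesssim Xe^{\epsilon s},\qquad|p_j|+|p_j'|\lesssim Ye^{-2\epsilon s}\quad(|t|\le\eta/4).
\]
Writing $E_j(z)=E(z+it_j)/c'(t_j)$, we can recover $D_j$ from
\begin{equation}\label{eqn:Recover}
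2D_j=E_j-E_j^*+\psi_j,\qquad0<|t|<2\eta.
\end{equation}

Choose $s_2=C_2\ln N$ with $C_2$ so large that $Ye^{-\epsilon s_2}\le X/N^2+N^{CN}$ and $e^{-\epsilon s_2}\le1/N$. Let $Z=X/N+N^{C_3N}$ with $C_3$ large. Split $\varphi$ at $s=2s_2$. Apply Lemma \ref{lemma:Dbar} with $\nu=N$ to the left part, which is bounded, and with $\nu=N-3\epsilon$ to the right part. For $s_2\le s\le s_2+3$ this gives
\[
|F|\lesssim e^{2Ns_2}+Xe^{-\epsilon s_2}\lesssim Z.
\]
By the local estimates and \eqref{eqn:SliceA}, or directly from the definition of $\cS$, there is $s_*\in[s_2+1,s_2+2]$ with $|\cS(s_*)|\lesssim Z^2$. The latter bound has a constant independent of the directions $d_je^{iNt_j}$, and hence of $N$. By \eqref{eqn:Qualitative}, $F\to0$, so $\cS\to0$ along a sequence. Integrating \eqref{eqn:Area} gives
\[
\int_{s_*}^\infty\|F_s\|^2ds\lesssim Z^2+XYe^{-\epsilon s_2}\lesssim Z^2.
\]

Hence $\|F(s+i\,\cdot)\|\lesssim Z\sqrt s$ for $s\ge s_*$. By \eqref{eqn:PsiBound} and \eqref{eqn:Recover}, the same bound holds for the $L^2$ norm of $e^{Nz}D_j$ over $|t|<2\eta$. Since $|e^{Nz}D_j|^2$ is subharmonic, we get $e^{Ns}|D_j|\lesssim Z\sqrt s$ for $|t|\le3\eta/2$ and $s\ge s_2+3$. For smaller $s$ we use $|D_j|\lesssim1$. Therefore $X\le CZ=CX/N+CN^{C_3N}$, which proves the claim for large $N$.
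\end{proof}

\subsection{Proof of Theorem \ref{thm:NoWild}}

Fix a small $\gamma\in(0,\gamma_0)$ and put $T_1=3\pi/4\gamma$. After increasing $s_0$, the half-strip $\Pi=\{s>s_0,\ |t|<T_1\}$ lies in $\cD$. Extend $R_j$ to a bounded $C^1$ function on $\Pi$ by setting
\[
R_j=\tfrac14(\tilde y_j-\tilde y_j^*)^2\qquad\text{for }|t|>\eta.
\]
The other seams and all reflected seams are more than $8\eta$ away. So by \eqref{eqn:Unfold}, $\dbar R_j=0$ for $|t|<4\eta$. Elsewhere
\[
|\dbar R_j(z)|\lesssim|R_j(z)|^{1/2}|D_l(z')|
\]
for some seam $l$ and some $z'$ with $|\Im z'|\le\eta$ and $\Re z'=s+o(1)$.

Let $W=\exp(Ne^{\gamma z})$. For such $z$ and $z'$, and for $s_0$ large independently of $N$,
\[
\ln\left|\frac{W(z)}{W(z')}\right|\le Ne^{\gamma s}\big(\cos4\gamma\eta-(1-o(1))\cos\gamma\eta\big)\le-\gamma_1Ne^{\gamma s}
\]
with $\gamma_1>0$. Let $0\le\vartheta\le1$ be a cutoff supported in $\Pi$ and equal to $1$ on $\{s\ge s_0+1,\ |t|\le2\pi/3\gamma\}$. Put
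\[
H_j=\vartheta^2W^2R_j,\qquad X=\max_j\sup|H_j|^{1/2}.
\]
Since $\cos\gamma t\le-\frac12$ near the horizontal sides of $\Pi$, the terms involving $\nabla\vartheta$ contribute at most $C^N$ to $\|\dbar H_j\|_*$.

By Lemma \ref{lemma:DoubleExp}, $\|\dbar H_j\|_*$ is finite and $H_j$ is bounded on the real axis. The entire function associated with $H_j$ is bounded outside $\Pi$ and is $O(\exp(2Ne^{\gamma s}))$ inside. As $\gamma T_1<\pi$, the Phragm\'en--Lindel\"of principle in the upper and lower halves of $\Pi$ shows that it is bounded. So $X<\infty$, and \eqref{eqn:Cauchy} applies. Since $|W(z')D_l(z')|\le X+C^N$, it gives
\[
X^2\le C^N+Ce^{-\gamma_1N}X(X+C^N).
\]

Thus $X\le C^N$ for large $N$, that is, $|R_j(s)|\le C^{2N}\exp(-2Ne^{\gamma s})$. Letting $N\to\infty$ shows that $R_j(s)=0$ for all large $s$. This contradicts the definition of a wild seam. \qed

\section{Boundary Regularity of Quadrature Domains and Droplets}\label{sec:Proofs}

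\subsection{The Local Theorem}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
By Theorem \ref{thm:NoWild}, every cluster is a chain consisting of two walls. There is at least one cluster, because both $\Omega$ and $K$ accumulate at the origin. By Lemma \ref{lemma:Rays} and the discussion after it, for large $s$ the set $\Omega$ is the union of the regions
\[
t_0+y_0(s)<t<t_1+y_1(s),
\]
one for each cluster. There are finitely many of them modulo $2\pi i$, and their boundary graphs are analytic and disjoint. Theorem \ref{thm:Expansion} gives the asymptotic expansions of $y_0$ and $y_1$. Returning to $r=e^{-s}$ and $\theta=-t$ gives the stated description. By \eqref{eqn:Curve}, the identity $c(t_0)=c(t_1)$ is \eqref{eqn:Angles}.
\end{proof}

\subsection{Clean Points}

\begin{proof}[Proof of Lemma \ref{lemma:Clean}]
By \eqref{eqn:Curve}, two tangents of $c$ are parallel exactly when their parameters differ by $h=\pi n/\lambda$ with $n\in\Z$. Write $b_k(e^{-it})=\sum_{|j|\le k}u_je^{ijt}$, where $u_{-j}=\overline{u_j}$ and only even $j$ occur. Then
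\begin{equation}\label{eqn:Chord}
c(t+\tfrac h2)-c(t-\tfrac h2)=4ie^{i\lambda t}\sum_j\kappa_ju_je^{ijt},\qquad\kappa_j=\frac{\sin((\lambda+j)h/2)}{\lambda+j}.
\end{equation}
The point is clean if, for each $n$, this function vanishes either nowhere or everywhere. That is clear when $k=0$, which proves (1).

The numerators of $\kappa_j$ and $\kappa_{-j}$ have equal modulus. So for $j\ne0$, either both numbers vanish or $|\kappa_j|\ne|\kappa_{-j}|$. If $\kappa_j=0$ for all even $j\ne0$ with $|j|\le k$, the condition holds for this $n$. Otherwise, for each $t$, the sum in \eqref{eqn:Chord} is a real-linear function of $b_k$ which maps onto $\C$. Its kernel has codimension two and depends smoothly on $t$. The union of these kernels over $t$ and $n$ is a null set, which proves (3).

In case (2) we have $\lambda=4$ and $j\in\{0,\pm2\}$. The curve has period $\pi$, so it suffices to consider $n=1$ and $n=2$. For $n=1$, the derivative $c'$ stays in an open half-plane on each open interval of length $h$, so \eqref{eqn:Chord} never vanishes. For $n=2$ we have $\kappa_0=0$ and $|\kappa_2|\neq|\kappa_{-2}|$. Then \eqref{eqn:Chord} vanishes nowhere if $u_2\ne0$, and everywhere if $u_2=0$.
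\end{proof}

\subsection{Finite Topology}\label{subsec:Global}

We use the definitions of \cite{GM}. A bounded $\rho$-weighted quadrature domain is a domain $\Omega$, equal to the interior of its closure, which satisfies
\[
\int_\Omega g\rho\,dA=\frac1{2\pi i}\int_{\partial\Omega}g(w)h(w)\,dw
\]
for all $g$ holomorphic in $\Omega$ and continuous on its closure. Here $h$ is rational, has its poles in $\Omega$ and vanishes at infinity, and the right side may be read as a sum of residues. For an unbounded PQD one takes $g(\infty)=0$, allows $h$ to be nonzero or to have a pole at infinity, and reads the left side as a principal value.

A droplet of a potential $Q$ is the support $K$ of an equilibrium measure $\mu$, where $Q$ is of class $W^{2,p}$ near $K$ for some $p>1$. In this case $d\mu=\frac12\Delta Q\,\1_KdA$. If $U^\mu$ is the logarithmic potential of $\mu$, then $Q+U^\mu$ is constant on $K$ \cite{HM}.

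\begin{proof}[Proof of Theorem \ref{thm:Global}]
For a quadrature domain set
\[
f(w)=\int_\Omega\frac{\rho(\xi)}{w-\xi}\,dA(\xi)-h(w).
\]
The quadrature identity for the Cauchy kernel shows that $f=0$ outside the closure of $\Omega$. This open set is dense in $K=\C\setminus\Omega$. For a droplet set $f=\partial(Q+U^\mu)/\partial w$, which vanishes a.e.\ on $K$.

In both cases condition (2) of Definition \ref{def:Local} holds. Near a boundary point $w_0$, the function $f$ differs by a holomorphic function from the Cauchy transform of $\rho\1_\Omega$ restricted to a small disk. Hence $f$ is continuous off $w_0$ and vanishes on $K\setminus\{w_0\}$. Also $(w-w_0)f$ is bounded, since $\rho=O(|w-w_0|^{2a-2})$ with $a>0$.

Thus Theorem \ref{thm:Main} applies at each point of $\partial\Omega$. It provides a disk about the point in which $\partial\Omega$ consists of finitely many analytic arcs ending at the center, and in which $\Omega$ and $K$ have finitely many components. Finitely many of these disks cover $\partial\Omega$. Every component of $\Omega$ or of $K$ meets one of them, and the theorem follows.
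\end{proof}

\end{document}
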